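\documentclass[11pt,reqno]{amsart}
\usepackage[hmargin=22mm,vmargin=26mm,a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\DD}{\mathbb D}
\newcommand{\GG}{\mathbb G}
\newcommand{\EE}{\mathbb E}
\newcommand{\bE}{\mathbf E}
\newcommand{\ind}{\mathbf 1}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cN}{\mathcal N}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Inf}{Inf}

\begin{document}
\title[The Erd\H{o}s discrepancy problem over the $k$-free integers]{The Erd\H{o}s discrepancy problem over the $k$-free integers: a sharp bound in short intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

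\begin{abstract}
Let $k\ge2$ and let $f$ be the restriction to the $k$-free integers of a multiplicative function $g:\NN\to\{-1,1\}$. We show that the mean square of $\sum_{n<m\le n+H}f(m)$ over $x<n\le2x$ is at least $(C_k-o(1))H^{1/k}$ as $H\to\infty$, uniformly in $g$ and in $H\le(\log x)^{2k/(2k-1)-\epsilon}$. The constant $C_k$ is attained by the non-principal character modulo $3$, and the exponent $2k/(2k-1)$ is best possible. In particular, $f$ has unbounded partial sums for every $k$ and every $g$.
\end{abstract}
\maketitle

\section{Introduction.}

By Tao's solution \cite{Tao} of the Erd\H{o}s discrepancy problem, no sequence of signs has uniformly bounded sums along the progressions $d,2d,\dots,nd$. For a completely multiplicative $g:\NN\to\{-1,1\}$ this means that the partial sums of $g$ are unbounded. When $g$ is merely multiplicative there are exceptions, and Klurman \cite{Kl} showed that all of them are periodic.

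Let $k\ge2$ and let $\mu_k^2$ be the indicator of the $k$-free integers, so that $k=2$ is the squarefree case. Throughout,
\[
f=\mu_k^2g,\qquad g:\NN\to\{-1,1\}\ \text{multiplicative}.
\]
For $k=2$, Aymone \cite{Ay} and Klurman, Mangerel, Pohoata and Ter\"av\"ainen \cite{KMPT} proved that the partial sums of $f$ are unbounded. Aymone also treated $k=3$, and indicated how to treat larger $k$, for completely multiplicative $g$. He left open the case of general $g$ (see also \cite{Bu}), and he conjectured that the partial sums are always $\Omega(x^{1/(2k)-\epsilon})$.

His argument studies the limit, as $x\to\infty$, of the mean square
\[
\Lambda_f(H;x):=\frac1x\sum_{x<n\le2x}\Big|\sum_{n<m\le n+H}f(m)\Big|^2 .
\]
For $k=2,3$ he showed that this limit is $O(H^{1/k})$ when $g$ is a completely multiplicative extension of a real non-principal primitive character. We prove that no $g$ does better, and we find the exact minimum. Put
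\[
C_k:=\frac{(2\pi)^{1/k}}{\pi^2}\,\Gamma\Big(1-\frac1k\Big)\cos\Big(\frac{\pi}{2k}\Big)\,\frac{4}{3(3^{1/k}-1)}\prod_{p\ne3}\frac{(1-p^{-1})(1+p^{-1}-2p^{-k})}{1-p^{-2+1/k}} .
\]
Let $\chi_3^*$ be the completely multiplicative function with $\chi_3^*(3)=1$ that agrees with the non-principal character modulo $3$ at the other primes. This is the example of Borwein, Choi and Coons \cite{BCC}.

\begin{theorem}\label{main}
Fix $k\ge2$ and $\epsilon>0$. As $H\to\infty$, uniformly for $H\le(\log x)^{\frac{2k}{2k-1}-\epsilon}$,
\[
\min_g\Lambda_{\mu_k^2g}(H;x)=(C_k+o(1))H^{1/k},
\]
where the minimum is over all multiplicative $g:\NN\to\{-1,1\}$. It is attained asymptotically by $g=\chi_3^*$.
\end{theorem}

So the conjectured exponent $1/(2k)$ is the right one in terms of the length of the interval. Since a short sum is a difference of two partial sums, we also settle the case left open in \cite{Ay}, at every scale.

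\beg{corollary}
If $x\ge x_0(k,\epsilon)$, then every $f$ satisfies $\max_{x<n\le3x}|\sum_{m\le n}f(m)|\ge(\log x)^{\frac1{2k-1}-\epsilon}$.
\end{corollary}

One naturally asks whether $H$ may be taken larger, since a range $H\le x^{1-\epsilon}$ would give Aymone's conjecture. The answer is no.

\begin{theorem}\label{sharp}
For each $k\ge2$ there is $c_k>0$ with the following property. If $x$ is large and $(\log x)^{\frac{2k}{2k-1}}\le H\le(\log x)^2$, then some completely multiplicative $g:\NN\to\{-1,1\}$ satisfies
$\Lambda_{\mu_k^2g}(H;x)\le(C_k-c_k)H^{1/k}$.
\end{theorem}

Here $g$ depends on $x$, and we do not decide Aymone's conjecture itself. For the squarefree integers the threshold is $H=(\log x)^{4/3}$, and $C_2=0.473\ldots$ is $1.985\ldots$ times the constant in Hall's formula \cite{Ha} for the variance of the number of squarefree integers in a short interval (see also \cite{GMRR}).

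The proof of Theorem \ref{main} has the same two stages as those in \cite{Ay,Kl,Tao}. In the second stage $f$ is close to a character. We use the spectral form of Klurman's correlation formula \cite{Kl}, in which every term is non-negative, and minimize one Euler factor at a time.

The first stage, Proposition \ref{prop}, shows that $f$ must be close to a character. It needs more uniformity than the logarithmic Elliott theorem used in the earlier works. Helfgott and Radziwi{\l\l} \cite{HR} and Pilatte \cite{Pi} obtained quantitative two-point estimates from divisibility graphs, and OpenAI \cite{O1} removed the logarithmic averaging. Lichtman \cite{Li} and Hughes \cite{Hu} have since saved $(\log x)^{1-\epsilon}$ for functions of M\"obius type. We need a statement for all $g$, and prove it in the Appendix without quoting these results. We do borrow their framework. Dilating by a long list of primes, with many choices of which primes to omit, and bounding a high moment of the resulting graph, are ideas of \cite{O1,O2}; see the accounts in \cite{Li,Wa}. In place of their counting of paths we use positivity and a matrix Efron--Stein argument in the spirit of Paulin, Mackey and Tropp \cite{PMT}. Theorem \ref{sharp} exploits the freedom of $g$ at the largest primes, as does \cite[Proposition 4]{Hu}.

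\section{Proofs of the main results}

\subsection*{Notation}
We fix $k$ and $\epsilon$, and then $\gamma>0$ small in terms of them. Implied constants may depend on these three numbers but not on $g$. They are ineffective. We put
\[
L=\log x,\qquad Q=L^{100},\qquad Y=\exp(L^\gamma),\qquad\delta=200\gamma,\qquad\rho=\prod_{p\le Q}(1-1/p).
\]
Always $H\le L^2$ is an integer, and $o(1)$ refers to a sequence of triples $(g,x,H)$ with $H\to\infty$. A quantity is \emph{negligible} if it is $O_A(L^{-A})$ for every $A$. An integer is \emph{smooth} if all its prime factors are at most $Q$, and \emph{rough} if none is. By Rankin's trick, the sum of $1/n$ over smooth $n>Y^{1/10}$ is negligible. We write $e(\alpha)=e^{2\pi i\alpha}$, and
$\DD(f_1,f_2;x)^2=\sum_{p\le x}(1-\operatorname{Re}f_1(p)\overline{f_2(p)})/p$
for the distance of Granville and Soundararajan \cite{GS}.

\subsection{Preliminaries}

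\begin{lemma}[Shiu \cite{Sh}, Henriot \cite{He}]\label{shiu}
Let $E$ be multiplicative with $0\le E\le\tau^4$, and put $\Delta=\exp(\sum_{p\le x}(E(p)-1)/p)$. For $\sqrt x\le y\le x^2$ and $1\le h\le2L^2$,
\[
\sum_{n\le y}E(n)\ll y\Delta,\qquad\sum_{n\le y}E(n)E(n+h)\ll y\Delta^2L^{o(1)}.
\]
\end{lemma}

Let $\psi$ be a character of modulus at most $Q^2$, and let $|t|\le x^3$ and $\exp(L^{0.7})\le y\le x$. The Vinogradov--Korobov zero-free region and Siegel's theorem give
\begin{equation}\label{pnt}
\sum_{p\le y}\psi(p)p^{it}\log p=\ind_{\psi\text{ principal}}\frac{y^{1+it}}{1+it}+O_A(yL^{-A}).
\end{equation}

\begin{lemma}\label{repel}
At most one real primitive character $\chi$ of conductor at most $Q$ has $\DD(f,\chi;x)^2\le\delta\log L$. If $\psi$ is primitive of conductor at most $Q$, $|t|\le x^2$ and $\DD(f,\psi n^{it};x)^2\le\frac\delta{10}\log L$, then $\chi$ exists, $\psi=\chi$ and $|t|\le1$.
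\end{lemma}

\begin{proof}
By \eqref{pnt}, $\DD(1,\psi'n^{it};x)^2\ge\frac14\log L$ unless $\psi'$ is principal and $|t|\le1$. The triangle inequality gives uniqueness. In the second statement it gives $\DD(1,\psi^2n^{2it};x)^2\le\frac{4\delta}{10}\log L$, so $\psi$ is real and $|t|\le1$. For such $t$ we have $\DD(1,n^{it};x)^2=\DD(1,n^{2it};x)^2+O(1)$. Hence $\DD(f,\psi;x)^2\le(9+o(1))\frac\delta{10}\log L$.
\end{proof}

Suppose that $\chi$ exists. Define $\tilde f(n_1n_2)=f(n_1)\chi(n_2)$ for smooth $n_1$ and rough $n_2$. Then $f=\tilde f\cdot(1*b)$, where $b$ is multiplicative and supported on rough numbers, $|b(p^j)|\le2$, and $b(p)=f(p)\chi(p)-1$ for $p>Q$. Put
\[
\vartheta=\sum_{d\le x/Y}\frac{b(d)}d .
\]
If $\chi$ does not exist, put $\vartheta=0$. Let $E$ be the convolution of $|b|$ with the indicator of the integers free of primes above $4Y$. Then
\begin{equation}\label{typeI}
\Big|(1*b)(n)-\sum_{d\mid n,\ d\le x/Y}b(d)\Big|\le E(n)\quad(n\le4x),\qquad\sum_{p\le x}\frac{E(p)}p\le(\delta+\gamma)\log L+O(1).
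\end{equation}
Lemma \ref{shiu} and the fundamental lemma of the sieve now give
\begin{equation}\label{rough}
\sum_{n\le y,\ n\text{ rough}}f(n)\chi(n)=\rho\vartheta y+O(yL^{-1/2})\qquad(xY^{-1/5}\le y\le4x).
\end{equation}
In particular $|\vartheta|\le1+o(1)$. The following is proved in the Appendix.

\begin{proposition}\label{prop}
If $\Lambda_f(H;x)=o(\min\{H,L^{2/3-13\gamma}\})$, then $\chi$ exists and $|\vartheta|=1+o(1)$.
\end{proposition}

\subsection{Proof of Theorem \ref{main}}
Assume that $\chi$ exists. The formula for $\tilde f$ makes sense almost everywhere on $\GG=\prod_{p\le Q}\ZZ_p$, with $n_2$ a unit. Using Haar probability measure, put
\[
\tilde\Lambda=\int_\GG\Big(\sum_{j\le H}\tilde f(n+j)\Big)^2dn .
\]

\begin{lemma}\label{compare}
We have $\Lambda_{\tilde f}(H;x)=\tilde\Lambda+o(1)$. If $\tilde\Lambda\ge1$, then
\[
\Lambda_f(H;x)^{1/2}\ge|\vartheta|\tilde\Lambda^{1/2}-O\big(1+H^{1/2}L^{-1/2+2\delta}+HL^{-1+2\delta}\big).
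\]
\end{lemma}

\begin{proof}
Let $d$ be rough and let $m$ run over an interval of length at least $Y$. We claim that the mean of $\tilde f(dm)\tilde f(dm+h)$ differs negligibly from $\int_\GG\tilde f(n)\tilde f(n+h)\,dn$.

Write $\tilde f(n)=\sum_{l\mid n}c(l)\chi(n/l)$, where $|c|\le\tau$ is supported on smooth numbers, and truncate at $l\le Y^{1/10}$. This changes nothing unless $n$ has a smooth divisor in $(Y^{1/10},QY^{1/10}]$. In both averages that event has negligible probability, and the truncated sum has fourth moment $L^{O(1)}$. By H\"older's inequality we may therefore truncate. What remains is a sum of at most $Y^{1/5}$ functions of size $Y^{o(1)}$, each with a smooth period at most $QY^{1/5}$. The claim follows, and $d=1$ gives the first assertion.

Let $f_1(n)=\tilde f(n)\sum_{d\mid n,\,d\le x/Y}b(d)$. By the claim, the mean over $x<n\le2x$ of $\sum_{j,j'\le H}f_1(n+j)\tilde f(n+j')$ differs negligibly from $\vartheta\tilde\Lambda$. So $\Lambda_{f_1}^{1/2}\ge|\vartheta|\tilde\Lambda^{1/2}-O(1)$ by Cauchy--Schwarz. Finally $|f-f_1|\le E$ by \eqref{typeI}. Lemma \ref{shiu}, applied to $E$ and $E^2$, gives $\Lambda_E\ll HL^{-1+4\delta}+H^2L^{-2+4\delta}$.
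\end{proof}

We have $\tilde f=\prod_{p\le Q}f_p$, where $f_p(p^ju)=a_j\chi_p(u)$ for $u\in\ZZ_p^\times$. Here $\chi_p$ is the $p$-component of $\chi$, and $a_0=1$, $a_j=\pm1$ for $j<k$, $a_j=0$ for $j\ge k$. Let $p^c$ be the conductor of $\chi_p$, and call $p$ \emph{ramified} if $c>0$. In that case $c=1$ for odd $p$, and $c\in\{2,3\}$ for $p=2$.

The number $|\widehat{f_p}(\xi)|^2$ depends only on the denominator $p^j$ of $\xi$. Call it $m_p(j)$, and put $m(q)=\prod_{p\le Q}m_p(v_p(q))$ for smooth $q$. If $p$ is unramified, then $f_p=1+\sum_{j=1}^k(a_j-a_{j-1})\ind_{p^j\ZZ_p}$, whence
\begin{equation}\label{unram}
4^{-k}\le m_p(0)\le1,\qquad m_p(k)=p^{-2k},\qquad m_p(j)=0\quad(j>k).
\end{equation}
If $p$ is ramified, Gauss sums give $m_p(c+j)=p^{-c-2j}$ for $0\le j<k$, and $m_p$ vanishes elsewhere. With $s=2-1/k$, put
\[
\sigma_p=\frac{m_p(0)}{1-p^{-s}}+\sum_{j\ge1}m_p(j)p^{js},\qquad\sigma_p^0=\frac{1+p^{-1}-2p^{-k}}{1-p^{-s}} .
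\]

\begin{lemma}\label{local}
We have $\sigma_p\ge\sigma_p^0$, with equality if $f_p\ge0$. Among the ramified cases, $\sigma_p/\sigma_p^0$ is least for $p=3$, where $\sigma_3=2/(3^{1/k}-1)$.
\end{lemma}

\begin{proof}
For the function $|f_p|=1-\ind_{p^k\ZZ_p}$ one computes $\sigma_p=\sigma_p^0$. The masses $\varphi(p^j)m_p(j)$ have the same sum for $f_p$ and $|f_p|$. Their tails are
\[
\sum_{i>j}\varphi(p^i)m_p(i)=\tfrac12\,\EE\big[\,|f_p(u)-f_p(u')|^2\bigm|u\equiv u'\bmod p^j\big],
\]
and these are at least as large for $f_p$ as for $|f_p|$. In $\sigma_p$ the masses carry the weights $(1-p^{-s})^{-1}$ for $j=0$ and $p^{j(s-1)}/(1-p^{-1})$ for $j\ge1$, which increase with $j$. Partial summation gives $\sigma_p\ge\sigma_p^0$.

In the ramified case $\sigma_p=p^{(c-1)(1-1/k)}\sum_{j=0}^{k-1}p^{j/k}$. Note that $(1-p_2^{-s})/(1-p_1^{-s})$ decreases in $s$ when $p_2>p_1$. For $p\ge5$ we have $\sigma_p>\sigma_3$ and, as $s<2$,
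\[
\sigma_p^0\le\frac{6/5}{1-5^{-s}}\le\frac{10/9}{1-3^{-s}}\le\sigma_3^0 .
\]
For $p=2$ we may take $c=2$. If $k\ge4$, then
\[
\frac{\sigma_2}{\sigma_3}=\Big(\frac38\Big)^{\frac1{2k}}\frac{\sinh(\frac{\log3}{2k})}{\sinh(\frac{\log2}{2k})}\ge\Big(\frac38\Big)^{\frac18}\frac{\log3}{\log2}>1.40,\qquad
\frac{\sigma_2^0}{\sigma_3^0}\le\frac98\cdot\frac{1-3^{-7/4}}{1-2^{-7/4}}<1.37 .
\]
For $k=2$ and $k=3$ the pairs $(\sigma_2/\sigma_2^0,\sigma_3/\sigma_3^0)$ are $(2.20\ldots,1.98\ldots)$ and $(3.34\ldots,3.01\ldots)$.
\end{proof}

\begin{lemma}\label{model}
Uniformly in $g$ and $\chi$ we have $\tilde\Lambda\ge(C_k-o(1))H^{1/k}$. For $g=\chi_3^*$ we have $\tilde\Lambda\sim C_kH^{1/k}$.
\end{lemma}

\begin{proof}
Each $q$ with $m(q)>0$ is uniquely $q_0r^k$, where $r$ is the product of the unramified $p$ with $p^k\mid q$. Every ramified prime divides $q_0$. By \eqref{unram}, $m(q)=m(q_0)r^{-2k}\eta(r)$, where $\eta(r)=\prod_{p\mid r}m_p(0)^{-1}\ge1$. Parseval's identity and $\sin^{-2}\pi\xi=\pi^{-2}\sum_{n\in\ZZ}(\xi+n)^{-2}$ give
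\begin{equation}\label{spec}
\tilde\Lambda=m(1)H^2+\frac2{\pi^2}\sum_{q_0}m(q_0)\sum_{\substack{a\ge1\\(a,q_0)=1}}\frac{q_0^2}{a^2}\sum_{\substack{r\text{ smooth}\\(r,aq_0)=1}}\mu^2(r)\eta(r)\sin^2\Big(\frac{\pi aH}{q_0r^k}\Big).
\end{equation}
All terms are non-negative. We may assume that $\tilde\Lambda\le2C_kH^{1/k}$.

We first bound the mass of the large $q_0$. If $q_0\le H^{0.9}$, keep only $a=1$ and $2H\le q_0r^k\le4H$. These terms contribute $\gg\varphi(q_0)m(q_0)q_0^{1-1/k}H^{1/k}$. If $q_0>H^{0.9}$, take $r=1$ when $q_0\ge H^{1.1}$, and otherwise a prime $r\nmid q_0$ with $H^{0.2}\le r^k\le2^kH^{0.2}$. Then $q=q_0r^k\ge H^{1.1}$, so $\gg\varphi(q)/H$ integers $a\le q/(2H)$ are coprime to $q$. They contribute $\gg\varphi(q)m(q)H\gg\varphi(q_0)m(q_0)H^{0.8}$.

Fix a large $y$. For large $H$ it follows that $\sum_{q_0>y}\varphi(q_0)m(q_0)\ll y^{-1/2}$. By \eqref{unram}, the sum of $\varphi(q)m(q)$ over all $q$ with a prime factor above $y$ is then $O(y^{-1/2})$. Since $\sum_j\varphi(p^j)m_p(j)=1-p^{-k}$, this means that
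\[
\prod_{y<p\le Q}m_p(0)=1-O(y^{-1/2}).
\]
So no $p>y$ is ramified. Some $p\le y$ is, because otherwise $m(1)\gg_y1$ and $\tilde\Lambda\gg_yH^2$.

In \eqref{spec} now keep those $a$ and $q_0$ with no prime factor above $y$, and replace $\eta(p)$ by $1$ for $p>y$. For fixed $a$ and $q_0$ the inner sum is a Riemann sum, in which the smoothness condition is harmless because $Q\ge H^{50}$. It is asymptotic to
\[
I_k\Big(\frac{aH}{q_0}\Big)^{1/k}\prod_p\Big(1-\frac1p\Big)\Big(1+\ind_{p\nmid aq_0}\frac{\eta(p)}p\Big),
\]
where
\[
I_k=\int_0^\infty\sin^2(\pi t^{-k})\,dt=\frac{(2\pi)^{1/k}}2\,\Gamma\Big(1-\frac1k\Big)\cos\frac\pi{2k}.
\]
This is uniform, as there are finitely many choices of $(f_p)_{p\le y}$. Sum over $a$ and $q_0$, using Fatou's lemma and $m_p(k)p^{ks}=1/p$ for unramified $p$. We obtain
\[
\tilde\Lambda H^{-1/k}\ge\big(1-O(y^{-1/2})-o(1)\big)\frac{2I_k}{\pi^2}\prod_{p\le y}\Big(1-\frac1p\Big)\sigma_p .
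\]
Apply Lemma \ref{local} and let $y\to\infty$ to get the lower bound.

If $g=\chi_3^*$, then $3$ is ramified and $f_p\ge0$ for $p\ne3$. Thus $m(1)=0$ and $\eta(p)=(1-p^{-k})^{-2}$. The inner sum in \eqref{spec} is $\ll(aH/q_0)^{1/k}$, and $\sum m(q_0)(q_0/a)^s$ converges uniformly in $Q$. Dominated convergence gives the asymptotic formula.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $\Lambda_f(H;x)\le C_kH^{1/k}$. Since $H^{1/k}\le L^{2/3-\epsilon/k}$, Proposition \ref{prop} applies, and $|\vartheta|=1+o(1)$. In our range $H^{2-1/k}\le L^{2-\epsilon}$ and $H^{1-1/k}\le L^{1-1/(2k-1)}$, so the error in Lemma \ref{compare} is $o(H^{1/(2k)})$. The lower bound now follows from Lemma \ref{model}.

For $f_0=\mu_k^2\chi_3^*$, the functions $f_0$ and $\tilde f_0$ differ at $O(x/Q)$ integers up to $3x$. Lemmas \ref{compare} and \ref{model} therefore give
\begin{equation}\label{extremal}
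\Lambda_{f_0}(H;x)=(C_k+o(1))H^{1/k}\qquad(H\le L^2).\qedhere
\end{equation}
\end{proof}

\subsection{Proof of Theorem \ref{sharp}}
Let $f_0=\mu_k^2\chi_3^*$, and let $\chi$ be the non-principal character modulo $3$. Put $R=H^{1/k}$ and $V(n)=\sum_{|h|<H}(H-|h|)f_0(n+h)$. Write $\EE_p$ for the mean over the primes in $(x+H,2x]$.

\begin{lemma}\label{gain}
If $L\le H\le L^2$, then $\EE_p\max\{\chi(p)V(p),0\}\gg HR^{1/2}$.
\end{lemma}

\begin{proof}
We first work on $\GG$, with $\tilde f_0$ in place of $f_0$. Lemma \ref{model} gives $\|V\|_2\ll HR^{1/2}$ and $\|V(\cdot+1)-V\|_2\ll R^{1/2}$.

Let $\mathcal R$ be the set of squarefree $r$, coprime to $3$, that satisfy $H<r^k\le2H$ and have a prime factor above $R^{0.9}$. Then $|\mathcal R|\asymp R$. For $r\in\mathcal R$ we have $|\widehat V(1/(3r^k))|\asymp H$, since $m(3r^k)\asymp H^{-2}$. So for suitable unimodular $\varepsilon_r$, the function $G(n)=\sum_{r\in\mathcal R}\varepsilon_re(n/(3r^k))$ has $\int V\overline G\gg HR$.

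Consider a solution in $\mathcal R$ of $r_1^{-k}+r_2^{-k}=r_3^{-k}+r_4^{-k}$, and write $r_i=p_il_i$ with $p_i>R^{0.9}$. For each $p$, the numerator of $\sum_{i:\,p_i=p}\pm l_i^{-k}$ is divisible by $p^k$ and is $O(R^{0.3k})$, so it vanishes. Hence either $\{r_1,r_2\}=\{r_3,r_4\}$, or all $p_i$ are equal. There are thus $O(R^2)$ solutions. It follows that $\|G\|_4\ll R^{1/2}$ and $\|G(\cdot+1)-G\|_4\ll R^{1/2}/H$.

Let $\Upsilon=\rho^{-1}\ind_{\GG^\times}$, and let $\Theta$ be any of $V^2$, $|G|^4$, $V\overline G$, $\chi V$. Detect $k$-freeness away from $3$ by the sum $\sum_{l^k\mid n,\,3\nmid l}\mu(l)$. Truncating it at $l\le Q$ causes a mean square error $O(Q^{-1+o(1)})$, both on $[1,3x]$ and on $\GG$. The Siegel--Walfisz theorem therefore gives $\EE_p\Theta(p)=\int\Upsilon\Theta+o(1)$.

Since $V$ and $G$ vary slowly, we may replace $\Upsilon$, or $\chi\Upsilon$ in the last case, by its average over $J=\lfloor H^{1/2}\rfloor$ consecutive shifts. The relative error is $O(J/(\rho H))$. These averages are $O(1)$ by the upper bound sieve. The functions $\Upsilon-1$ and $\chi\Upsilon$ have mean zero, and their Fourier coefficients at denominator $q$ are $O(\mu^2(q)/\varphi(q))$. So their averages have mean square
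\[
\ll J^{-1}\sum_{q\text{ smooth}}\mu^2(q)q/\varphi(q)^2=o(1).
\]
We conclude that
\[
\EE_pV^2\ll H^2R,\qquad\EE_p|G|^4\ll R^2,\qquad|\EE_pV\overline G|\gg HR,\qquad\EE_p\chi V=o(HR^{1/2}).
\]
By H\"older's inequality the first three bounds give $\EE_p|V|\gg HR^{1/2}$. The fourth completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Let $\alpha=cLR^{1/2}/H$, with $c>0$ small. The hypothesis on $H$ gives $\alpha\le c$. At each prime $p\in(x+H,2x]$ with $\chi(p)V(p)>0$, reverse the sign of $\chi_3^*$ independently with probability $\alpha$. No other value up to $2x+H$ changes.

By the upper bound sieve, the number of primes in $(n,n+H]$ has mean square $O(H^2/L^2)$. So the expected value of the new mean square is
\[
\Lambda_{f_0}(H;x)-\frac{4\alpha}x\sum_{x+H<p\le2x}\max\{\chi(p)V(p),0\}+O\Big(\frac{\alpha^2H^2}{L^2}+\frac{\alpha H}L\Big).
\]
The subtracted term is $\gg cR$ by Lemma \ref{gain}, and the error is $O(c^2R+R^{1/2})$. Take $c$ small and use \eqref{extremal}.
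\end{proof}

\appendix
\section{}

\subsection{Proposition \ref{prop}}
Let $N=\lceil L^{3\gamma}\rceil$ and $Y_i=Y^{1+i/N}$. For $1\le i\le N$, let $\cC_i$ be the set of primes in $(Y_{i-1},Y_i]$. Put $\lambda_p=-\log(1-1/p)$, so that $\lambda(\cC_i):=\sum_{p\in\cC_i}\lambda_p\asymp1/N$. The weight
\[
\omega_i(n)=\lambda(\cC_i)^{-1}\sum_{p\in\cC_i,\ p\mid n}p\lambda_p
\]
has mean $1$ and $j$-th moment $O_j(N^{j-1})$. Let $J_i=\lfloor Y_i/Q^2\rfloor$, and let $\mathcal F$ be the set of rationals in $[0,1)$ with denominator at most $Q$. For an interval $I\subset[xY_i,2xY_i]$ of length at least $xY_i/2$, put
\[
\|a\|_{i,I}^2=\frac1{|I|}\int_I\sum_{\xi\in\mathcal F}\Big|\frac1{J_i}\sum_{y<n\le y+J_i}a(n)e(-n\xi)\Big|^2dy .
\]
By the large sieve, this is at most a constant times the mean square of $a$ on $[1,3xY_i]$. Proposition \ref{prop} follows at once from the next two lemmas.

\begin{lemma}\label{upper}
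For all $i$ and $I$ we have $\|\omega_if\|_{i,I}^2\le\vartheta^2/\zeta(k)+o(1)$.
\end{lemma}

\begin{lemma}\label{lower}
Under the hypothesis of Proposition \ref{prop}, $\|\omega_if\|_{i,I}^2\ge1/\zeta(k)-o(1)$ for some $i$ and $I$.
\end{lemma}

\subsection{Lemma \ref{upper}}
We follow Matom\"aki and Radziwi{\l\l} \cite{MR}. Below, $\psi$ runs over the primitive characters of conductor at most $Q$.

Let $f^\flat$ be the restriction of $f$ to rough numbers. Let $\alpha(p)=f(p)p\lambda_p/\lambda(\cC_i)$ for $p\in\cC_i$, with $\alpha=0$ elsewhere. Outside a set of negligible density, $(\omega_if)(n)=f(n_1)(\alpha*f^\flat)(n/n_1)$, where the smooth part $n_1$ is at most $Y^{1/10}$. We may use this sequence instead of $\omega_if$.

Let $G$ be a trigonometric polynomial with frequencies in $\mathcal F$. For units $u\in\GG^\times$ we can write $G(n_1u)=\sum_\psi c_\psi(n_1)\psi(u)$, and then $\int_\GG|G|^2=\rho\sum_{n_1}n_1^{-1}\sum_\psi|c_\psi(n_1)|^2$. By duality and Cauchy--Schwarz, the integrand of $\|\cdot\|_{i,I}^2$ is therefore at most
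\begin{equation}\label{chars}
\frac1\rho\sum_{n_1\le Y^{1/10}}\frac{f(n_1)^2}{n_1}\sum_\psi\Big|\frac1h\sum_{y/n_1<n\le y/n_1+h}(\alpha*f^\flat)(n)\overline\psi(n)\Big|^2,\qquad h=\frac{J_i}{n_1}.
\end{equation}
Fix $n_1$. Put $X=x/n_1$ and $r_\psi=(f^\flat\overline\psi-\ind_{\psi=\chi}\rho\vartheta)\ind_{(X/2,4X]}$. In \eqref{chars},
\[
(\alpha*f^\flat)\overline\psi=(\alpha\overline\psi)*r_\psi+\ind_{\psi=\chi}\,\rho\vartheta\,(\alpha\chi*1),\qquad|\alpha\chi*1|\le\omega_i .
\]
The averages of $\omega_i$ over intervals of length $h$ have mean square $1+o(1)$. Also $\rho\sum f(n_1)^2/n_1\le1/\zeta(k)+o(1)$. So it suffices to show that the short averages of $(\alpha\overline\psi)*r_\psi$ have mean squares summing to $O(L^{-\gamma})$.

Let $A_\psi(t)$ and $D_\psi(t)$ be the Dirichlet polynomials of $\alpha\overline\psi$ and $r_\psi$ at $1+it$, so that $|A_\psi|\le1$. By Parseval's identity, as in the proof of \cite[Lemma 14]{MR}, we need
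\begin{equation}\label{dirichlet}
\sum_\psi\int|A_\psi(t)D_\psi(t)|^2\min\{1,(xQ^2/t)^2\}\,dt\ll L^{-\gamma}.
\end{equation}
We use the hybrid large sieve \cite[Theorem 7.17]{IK}:
\begin{equation}\label{hybrid}
\sum_\psi\int_{-T}^T\Big|\sum_{n\le X'}a_n\psi(n)n^{it}\Big|^2dt\ll(Q^2T+X')\sum|a_n|^2 .
\end{equation}
It bounds the part $|t|>xQ^3$ of \eqref{dirichlet} by $O(N/Q)$. By the mean value theorem for $D_\psi$, the remaining part with $|A_\psi|\le Y_i^{-1/10}$ is $O(Q^5Y^{-1/10})$. The part with $\psi=\chi$ and $|t|\le L^{1/10}$ is $O(L^{-1/2})$, by \eqref{rough}.

Let $\mathcal T_\psi$ be the set of $t$ still to be treated. By \cite[Lemma 8]{MR}, its $1$-separated subsets have $O(x^{1/4})$ elements. On $\mathcal T_\chi$ the constant $\rho\vartheta$ contributes $O(|t|^{-1}+X^{-1/3})$ to $D_\chi$, by van der Corput's estimate, so it may be dropped.

Let $\omega'(m)$ count the primes in $(\exp(L^{3/4}),\exp(L^{0.9})]$ that divide $m$. Split this range into intervals $(P_v,P_{v+1}]$ of logarithmic length $\asymp L^{-10\gamma}$, and let $\theta_v=\sum_{P_v<p\le P_{v+1}}1/p$. Thus $\sum\theta_v\ll\log L$. Ramar\'e's identity gives $D_\psi=\sum_v\theta_vB_vM_v+D'_\psi$, where
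\[
B_v=\frac1{\theta_v}\sum_{P_v<p\le P_{v+1}}\frac{f(p)\overline\psi(p)}{p^{1+it}},\qquad M_v=\sum_{X/2<mP_v\le4X}\frac{f^\flat(m)\overline\psi(m)}{(1+\omega'(m))m^{1+it}} .
\]
Here $D'_\psi$ is the twist of a bounded sequence supported on $O(XL^{-10\gamma})$ integers of size $\asymp X$. The convolution of that sequence with $\alpha$ is $O(\omega_i)$ and has mean modulus $O(L^{-10\gamma})$. Its mean square is therefore $O(NL^{-5\gamma})$, which is acceptable by \eqref{hybrid}.

It remains to bound $\sum_{\mathcal S}|B_vM_v|^2$, where $\mathcal S$ is a set of pairs $(\psi,t)$ with $t\in\mathcal T_\psi$, $1$-separated for each $\psi$. For each $\psi$, the Hal\'asz--Montgomery inequality \cite[Theorem 9.6]{IK} gives $\sum_t|M_v|^2\ll L$. So the pairs with $|B_v|\le Q^{-2}$ may be discarded. Duality and \eqref{pnt}, with a smooth weight, give
\[
\sum_{\mathcal S}|B_v|^2\ll L^{10\gamma}(1+|\mathcal S|Q^{-5}),
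\]
and the second term can now be absorbed into the left side.

Finally, write $(1+\omega')^{-1}=\int_0^1u^{\omega'}du$. Multiplying some of the values $f(p)$ by numbers in $[0,1]$ reduces $\DD^2$ by a factor of at most $2$. So Lemma \ref{repel} and Hal\'asz's theorem give $M_v\ll L^{-\delta/21}$ on $\mathcal S$. Hence $\sum_{\mathcal S}|B_vM_v|^2\ll L^{-9\gamma}$, and \eqref{dirichlet} follows.\qed

\subsection{Lemma \ref{lower}}
Let $\kappa=\frac13-4\gamma$. Let $\cP_1$ be the set of primes in $(Y^2,\exp(L^\kappa)]$, and let $\cP=\cP_1\cup\bigcup_i\cC_i$. We identify a subset of $\cP$ with the product of its elements.

For $1\le i\le N$, choose independent random primes $p_i\in\cC_i$ and $q_i\in\cP_1$, with probabilities proportional to $\lambda_p$. Let $d$ be the set of all of them, and let $\bE$ denote expectation. Put $d_0=d$, $\omega_0=1$ and $d_i=d/p_i$. Let $w$ be the indicator that the $q_i$ are distinct and $D<q_1\cdots q_N\le1.01D$. By the pigeonhole principle we can choose $D$ with $\bE w\ge1/L$. Put $D^*=D\exp(\bE\log(p_1\cdots p_N))$. By Hoeffding's inequality,
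\begin{equation}\label{size}
\text{the event $\{w=1,\ |d/D^*-1|>0.03\}$ has negligible probability.}
\end{equation}
For $S\subset\cP$ put
\[
U(S)=\bE[d\,\ind_{d\subset S}],\qquad U_w(S)=\bE[wd\,\ind_{d\subset S}],\qquad W=U_w+L^{-2}U .
\]
Let $\nu$ be a large constant. Call $S$ \emph{good} if both of the following hold.
\begin{itemize}
\item[(i)] $S$ meets every $\cC_i$, $|S|\le4N$, and $|S\cap\cP_1|\ge N+\nu$.
\item[(ii)] For each $p\in\cP\setminus S$, no residue class modulo $p$ contains more than $8^{\nu+1}$ of the $\nu$-element subsets of $S\cap\cP_1$.
\end{itemize}
For good $S$ we have $1\le\omega_i(S)\ll N^2$ and $\omega_i(S)\bE[wd_i\ind_{d_i\subset S}]=U_w(S)$.

\begin{lemma}\label{good}
Let $0\le i\le N$.

\noindent a) If $S$ is good and $p\in\cP\setminus S$, then $\bE[wd_i\ind(d_i\subset S,\ d_i\equiv c\bmod p)]\ll N^{-\nu}U(S)$ for every $c$.

\noindent b) Let $m$ be uniform in an interval of length at least $x/2$, which may depend on $d$. Outside an event of negligible probability, $(d_i,m)=1$, and the set $S$ of primes of $\cP$ dividing $d_im$ satisfies (ii) and $|S|\le4N$.
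\end{lemma}

\begin{proof}
a) Fix the $p_j$. All $N$-element subsets of $S\cap\cP_1$ have the same weight, up to a factor $1+o(1)$. Choose such a subset by deleting elements one at a time, and condition on all but the last $\nu$ deletions. By (ii), at most $8^{\nu+1}$ of the $\binom{N+\nu}\nu$ remaining choices lie in a given class.

b) Only (ii) needs proof. Fix $p\notin S$. Call $q\in S\cap\cP_1$ \emph{bad} if $ql\equiv l'\bmod p$, where each of $l,l'$ is a product of at most $\nu$ smaller elements of $S\cap\cP_1$. This forces $q>p^{1/(\nu+1)}$. Two distinct $\nu$-element subsets with the same bad elements are incongruent, as one sees from the largest element of their symmetric difference. So (ii) fails at $p$ only if there are at least $3(\nu+1)$ bad elements.

Take that many, together with the prime factors of the corresponding $l,l'$. They form a set $\Sigma$ of bounded size, and a given $\Sigma$ lies in $S$ with probability $\ll\prod_{q\in\Sigma}(3N/q)$. Sum over the elements of $\Sigma$ from the largest to the smallest. Each contributes a factor at most $L$. A bad one lies in a class determined by the smaller ones, and contributes at most $L^2p^{-1/(\nu+1)}$. The total is $L^{O(1)}p^{-3}$, and its sum over $p>Y$ is negligible.
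\end{proof}

Put $H_0=\min\{H,\lfloor L^{2/3-13\gamma}\rfloor\}$ and
\[
K_0(\alpha)=\frac{|1-e(H\alpha)|^2}{2H_0}\Big|\sum_{j\le H_0}e(j\alpha)\Big|^2,\qquad
K_i(\alpha)=\Big(1+\frac1L\Big)\sum_{\xi\in\mathcal F}\Big|\frac1{J_i}\sum_{j\le J_i}e(j(\alpha-\xi))\Big|^2 .
\]
The kernel $K_0$ has degree at most $2H$, with $\widehat K_0(0)=1$ and $\sum_h|\widehat K_0(h)|\le2H_0$. For $i\ge1$, $K_i$ has degree less than $J_i$, with $|\widehat K_i|\le2Q^2/J_i$ and $K_i\le2$. Moreover $K_i\ge1$ outside the minor arcs
\[
\mathfrak m_i=\{\alpha:\ \|r\alpha\|>Q/Y_i\ \text{for all }1\le r\le Q\}.
\]

Let $\Omega=\prod_{p\in\cP}\ZZ/p\ZZ$, and let $\EE$ denote the uniform average over $y\in\Omega$. Put $S(y)=\{p:y_p=0\}$ and $S_n=S(y+n)$. For a finitely supported $F$ on $\ZZ$, with $\omega_i$ evaluated at $S_n$, define
\[
\cQ_i(F)=\bE\Big[wd_i\sum_{n:\,d_i\subset S_n}\sum_h\widehat K_i(h)(\omega_iF)(n+hd_i)\overline{(\omega_iF)(n)}\Big],\qquad
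\cN(F)=\sum_nU_w(S_n)|F(n)|^2 .
\]
Let $Z=\lceil\exp(L^{\kappa+4\gamma})\rceil$, so that $d$ and all shifts $hd_i$ are at most $Z^{1/2}$. Let $C_0$ be a large absolute constant. Define the Hermitian $Z\times Z$ matrix $M(y)$ by
\[
\langle M(y)u,u\rangle=C_0\cQ_0(F)+\frac1N\sum_{i=1}^N\cQ_i(F)-\cN(F),\qquad F(n)=\ind_{1\le n\le Z}\,\ind_{S_n\text{ good}}\,\frac{u_n}{W(S_n)^{1/2}} .
\]
For such $F$ we have $0\le\cQ_0\le2H_0\cN$, and $0\le\cQ_i\ll N^2\cN$ for $i\ge1$. So the eigenvalues of $M$ lie in $[-1,L^{2\kappa}]$.

The entry $M_{nn'}$ depends only on $S_n$, $S_{n'}$ and $n'-n$. Define $\beta(S,l)=0$ if $S$ is not good, and otherwise
$\beta(S,l)=LW(S)^{-1}\sum_{i,h}|\widehat K_i(h)|\,\bE[wd_i\ind(d_i\subset S,\ hd_i=l)]$.
Since $d_i\subset S_n$ if and only if $d_i\subset S_{n+hd_i}$, we have
\begin{equation}\label{schur}
|M_{nn'}|^2\le\beta(S_n,n'-n)\beta(S_{n'},n-n'),\qquad\sum_l\beta(S,l)\le Q^3 .
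\end{equation}

For $u:\Omega\to\mathbb C^Z$, put $\|u\|^2=\EE|u(y)|^2$ and $\Inf(u)=\sum_p\EE|u(y)-u(y')|^2$. In the term indexed by $p$, $y'$ is obtained from $y$ by resampling $y_p$.

\begin{lemma}\label{key}
If $\nu$ is large enough, then $\EE\langle M(y)u(y),u(y)\rangle\ge-L^{-1}\|u\|^2-Q^{-7}\Inf(u)$ for every $u$.
\end{lemma}

\begin{proof}
We work in $L^2(\Omega\times\ZZ)$, with the unitary operator $TF(y,n)=F(y+1,n+1)$. Put $F(y,n)=\ind_{S(y)\text{ good}}W(S(y))^{-1/2}u(y-n)_n$. Let $F^i$ be obtained from $\omega_iF$ by setting $y_p=0$ for all $p\in d_i$ in its argument. Then
\[
\EE\cQ_i=\bE w\langle K_i(T^{d_i})F^i,F^i\rangle,\qquad\EE\cN=\bE w\|F^0\|^2,\qquad\bE\|F^i\|^2\le L^3\|u\|^2,
\]
where $K(T^d)=\sum_h\widehat K(h)T^{hd}$.

\emph{Step 1: decoupling.} Let $\Pi_p^c$ average, over $a\in\ZZ/p\ZZ$, the transposition of $c$ and $a$ in the coordinate $y_p$. Put $\Pi^c=\prod_p\Pi_p^c$. The operator $\Pi_p^c$ fixes constants, kills $\ind_{\{c\}}-1/p$, and is $1-1/p$ on the orthogonal complement of these two functions.

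If $p\nmid c$, the plane spanned by $\ind_{\{0\}}-1/p$ and $\ind_{\{c\}}-1/p$ is invariant under $\Pi_p^0$ and $\Pi_p^c$. On this plane both of their products have norm at most $1/(p-1)$, and on its complement they commute. Decomposing the tensor product accordingly gives $\|\Pi^0\Pi^c-\Pi^c\Pi^0\|\ll1/Y$. Also $\Pi^0T^c=T^c\Pi^c$ and $T^c\Pi^0=\Pi^{-c}T^c$. So $v^i:=\Pi^0F^i$ satisfies
\begin{equation}\label{swap}
\langle T^cv^i,v^i\rangle=\langle T^c\Pi^cF^i,\Pi^{-c}F^i\rangle+O(\|F^i\|^2/Y).
\end{equation}
We have $(1-\Pi^c)^2\le1-\Pi^c\le\sum_p(1-\Pi_p^c)$. Writing $G=\omega_iF$, and $|\cdot|$ for the norm in $\ell^2(\ZZ)$, we deduce that
\[
\bE w\|F^i-\Pi^{hd_i}F^i\|^2\le\sum_p\EE\Big[\bE\big[wd_i\ind(d_i\subset S(y),\ p\notin d_i,\ hd_i\equiv y_p)\big]\,|G(y)-G(y')|^2\Big].
\]
Let $h\ne0$. There are three kinds of terms.
\begin{itemize}
\item If $y_p$ and $y'_p$ are both nonzero, then $S(y)=S(y')$. By Lemma \ref{good}\,a) these terms total $O(L^3N^{-\nu}\Inf(u))$.
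\item If $y_p\ne0=y'_p$, bound the square by $2|G(y)|^2+2|G(y')|^2$. The first part totals $O(L^3N^{-\nu}\|u\|^2)$, again by Lemma \ref{good}\,a). In the second, $p\in S(y')$ and the congruence has probability $1/p$, so it totals $O(L\|u\|^2/Y)$.
\item If $y_p=0$, then $p\mid h$, which requires $i\ge1$. Averaging over $0<|h|<J_i$ gains a factor $1/p$. The same splitting then gives $O(L\|u\|^2/Y)$.
\end{itemize}
By \eqref{swap} and Cauchy--Schwarz, we may therefore replace $F^i$ by $v^i$ in all terms of $\EE\cQ_i$ with $h\ne0$. The error is $O(Q^3N^{-\nu/2}(\|u\|^2+\Inf(u)))$, which is acceptable for large $\nu$. Put $\mathcal V=\bE w(\|F^0\|^2-\|v^0\|^2)$. Up to this error,
\begin{equation}\label{forms}
\EE\cQ_0=\mathcal V+\bE w\langle K_0(T^d)v^0,v^0\rangle,\qquad\EE\cQ_i\ge\bE w\langle K_i(T^{d_i})v^i,v^i\rangle .
\end{equation}

\emph{Step 2: exchanging a prime.} For $S\subset\cP$, define $\Psi(S)(y,n)$ as the mean of $F(\tilde y,n)$. Here $\tilde y_p=0$ for $p\in S$. For $p\notin S$ we take $\tilde y_p=y_p$ if $y_p\ne0$, and a uniformly random nonzero residue otherwise.

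Let $s$ be the set of points of an independent Poisson process on $\cP$ with intensities $\lambda_p$. It contains each $p$ independently with probability $1/p$. From the definitions of $\Pi^0$ and $\omega_i$,
\[
v^0=\bE_s\Psi(d\cup s),\qquad v^i=\bE_s\,\omega_i(s)\Psi(d_i\cup s)=\bE_{p_i}v^0\quad(i\ge1),\qquad\bE_s\|\Psi(d\cup s)\|^2\le\|F^0\|^2 .
\]
Hence $\mathcal V\ge\bE w\|\Psi(d\cup s)-v^0\|^2$. With probability $\asymp1/N$, the process has exactly one point $p_i'$ outside $\cP_1$ and this point lies in $\cC_i$. These events are disjoint for different $i$. On the $i$-th one, exchanging $p_i$ and $p'_i$ preserves the distribution, the weight $w$ and the set $d\cup s$. The triangle inequality gives $N^{-1}\sum_i\bE w\|v^0-v^i\|^2\ll\mathcal V$. Thus, for a suitable absolute $C_0\ge1$,
\begin{equation}\label{exchange}
\EE\cN\le C_0\mathcal V+\frac1N\sum_{i=1}^N\bE w\|v^i\|^2 .
\end{equation}

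\emph{Step 3: minor arcs.} Fix $i\ge1$, and let $z=\ind_{\mathfrak m_i}(T^{d_i})v^i$. This does not depend on $p_i$, and $\|v^i\|^2\le\|z\|^2+\langle K_i(T^{d_i})v^i,v^i\rangle$. By \eqref{forms} and \eqref{exchange}, it suffices to prove that
\[
\bE w\langle K_0(T^d)v^0,v^0\rangle\ge\bE w\|z\|^2-O(L^{-2}\|u\|^2).
\]
Now $\langle K_0(T^d)(v^0-z),v^0-z\rangle\ge0$ and $\bE w\langle v^0,z\rangle=\bE w\|z\|^2$. So we need only show, for $0<|h|\le2H$, that
\begin{equation}\label{minor}
\bE w\langle T^{hd}z,z\rangle\ll L^{-4}\|u\|^2,\qquad\bE w\langle T^{hd}v^0,z\rangle\ll L^{-4}\|u\|^2 .
\end{equation}
We diagonalize $T$ as multiplication by $e(\theta)$. Dirichlet's approximation theorem and Vinogradov's estimate give $\bE_{p_i}e(h\alpha p_i)\ll L^{-20}$ for $\alpha\in\mathfrak m_i$. This proves the first bound.

For the second, write $v^0=v^*+\sum_{j\le N}v_j$, where
\[
v^*=\prod_{j\le N}(1-\bE_{q_j})v^0,\qquad v_j=\bE_{q_j}\prod_{l<j}(1-\bE_{q_l})v^0 .
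\]
Condition on all the primes outside $\cP_1$ and on the number $n$ of Poisson points in $\cP_1$. Then $\Psi(d\cup s)$ is a symmetric function of $N+n$ independent, identically distributed primes. It vanishes unless $n\ge\nu$, by (i). Its $\binom{N+n}N$ Hoeffding components of order $N$ are orthogonal and have equal norms, and $v^*$ is an average of such components. Hence $\bE\|v^*\|^2\ll N^{-\nu}L^3\|u\|^2$, which is acceptable.

The term $v_j$ does not depend on $q_j$, and $wz$ does not depend on $p_i$. Fixing $\theta$ and the other primes leaves a bilinear form
\[
\bE_{p_i,q_j}A(p_i)B(q_j)e(h\theta'p_iq_j),\qquad B(q)=0\ \text{unless}\ \theta'q\in\mathfrak m_i .
\]
Restrict to $P<q_j\le2P$. By the standard bilinear estimate \cite[Chapter 13]{IK}, the form has norm $O(L^{-20})$ unless $\|rh\theta'\|\le L^{60}/(Y_iP)$ for some $1\le r\le L^{60}$. In that case $\theta'q_j\notin\mathfrak m_i$ throughout the range, so $B$ vanishes there. Summing over dyadic $P$ and over $j$ proves \eqref{minor}.
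\end{proof}

\begin{lemma}\label{heat}
We have $\EE\Tr e^{-LM(y)}\le e^2Z$.
\end{lemma}

\begin{proof}
Fix $y$, resample $y_p$, and write $M'=M(y')$ and $S'_n=S(y'+n)$. Let $X$ be the set of $n$ for which $S_n\ne S'_n$ and one of these two sets is good. Entries of $M-M'$ with both indices outside $X$ vanish. For each $n$ we have $\sum_p\mathbb P_{y'}(n\in X)\le4N+1+\sum_p1/p\le L$.

Split a vector $u$ into its parts on and off $X$. By \eqref{schur} and Cauchy--Schwarz,
\[
|(M-M')u|^2\le8Q^6\sum_{n\in X}|u_n|^2+8Q^3\sum_{n\in X}\sum_{n'}\beta(S_{n'},n-n')|u_{n'}|^2 .
\]
Hence $\sum_p\EE_{y'}|(M-M')u|^2\le16Q^6L|u|^2$.

For Hermitian matrices $A,B$, the Hilbert--Schmidt norm satisfies
\[
2\|e^A-e^B\|^2\le\|(A-B)e^A\|^2+\|(A-B)e^B\|^2 .
\]
To see this, take matrix entries between eigenbases of $A$ and $B$, and use $2(e^a-e^b)^2\le(a-b)^2(e^{2a}+e^{2b})$. Put $\Xi(t)=\EE\Tr e^{-tM}$. As $y$ and $y'$ are exchangeable, the influences of the columns of $e^{-tM/2}$ sum to at most $4t^2Q^6L\,\Xi(t)$. Applying Lemma \ref{key} to these columns gives $\Xi'(t)\le2L^{-1}\Xi(t)$ for $0\le t\le L$. Finally $\Xi(0)=Z$.
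\end{proof}

\begin{lemma}\label{transfer}
In any interval of length at least $x$, all but a proportion $O(1/Z)$ of the integers $y$ satisfy $M(y)\ge-L^{-\gamma}$.
\end{lemma}

\begin{proof}
Put $\ell=\lceil L^{2\kappa+5\gamma}\rceil$ and $B=\lfloor L^{1-\kappa-\gamma}\rfloor$, so that $N\ell\log L=o(B)$. Let $1\le j\le2\ell$. Expand $\Tr M(y)^j$ over closed paths $n_1,\dots,n_j$ and over the possible good values $\Sigma_1,\dots,\Sigma_j$ of the sets $S_{n_i}$. For given $(\Sigma_i)$, the paths have total absolute weight at most $ZQ^{3j}$, by \eqref{schur}.

If the event that $S_{n_i}=\Sigma_i$ for all $i$ is possible, it fixes $y$ modulo $\Sigma=\bigcup\Sigma_i$. It also excludes at most $j$ classes modulo each other $p\in\cP$. By the Bonferroni inequalities of orders $B-1$ and $B$, its probabilities in the interval and in $\Omega$ differ by
\[
\ll\frac1\Sigma\cdot\frac{(j\log L)^B}{B!}+\frac{(j\exp(L^\kappa))^B}x\le\frac{e^{-B}}\Sigma+x^{-1+o(1)} .
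\]
There are $x^{o(1)}$ tuples $(\Sigma_i)$. At most $(4Nj+1)^{4Nj}$ of them have a given union, and $\sum_{\Sigma\subset\cP}1/\Sigma\le L$. So the two means of $\Tr M^j$ differ by $O(Ze^{-B/2})$.

Let $P(t)=T_\ell(1-2tL^{-2\kappa})^2$, where $T_\ell$ is the Chebyshev polynomial. Its coefficients are $e^{O(\ell)}$, and $0\le P\le1$ on $[0,L^{2\kappa}]$. For $0\le t\le1$,
\[
\tfrac14\exp(2\ell L^{-\kappa}\sqrt t\,)\le P(-t)\le\exp(4\ell L^{-\kappa}\sqrt t\,)\le e^{1+Lt}.
\]
By Lemma \ref{heat}, $\Tr P(M)$ has mean $O(Z)$ over $\Omega$, and hence also over the interval. An eigenvalue below $-L^{-\gamma}$ forces $\Tr P(M)\ge Z^2$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lower}]
Let $\mathcal I=(1.2xD^*,1.8xD^*]$ and $F(n)=f(n)\ind_{S(n)\text{ good}}$. Apply Lemma \ref{transfer} with $u_n=W(S(y+n))^{1/2}f(y+n)$, average over the integers $y\in\mathcal I$, and divide by $Z\bE w$. The mean of $W$ is $O(\bE w)$. The exceptional $y$ and the ends of the windows contribute negligibly, because $W$ and the shifts are $O(Z^{1/2})$. We obtain
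\begin{equation}\label{final}
C_0\overline\cQ_0+\frac1N\sum_{i=1}^N\overline\cQ_i\ge\overline\cN-o(1).
\end{equation}
Here $\overline\cQ_i$ is the mean of $\sum_h\widehat K_i(h)(\omega_iF)(d_i(m+h))(\omega_iF)(d_im)$ over $m\in\mathcal I/d_i$ and over $d$ conditioned on $w=1$. Similarly $\overline\cN$ is the mean of $F(dm)^2$.

Call $m$ \emph{atypical} if fewer than $\nu$ primes of $\cP_1$ divide it. By \eqref{size} and Lemma \ref{good}\,b), we may assume that $|d/D^*-1|\le0.03$. We may also replace $(\omega_iF)(d_im)$ by $f(d_i)\omega_i(m)f(m)$ for typical $m$, and by $0$ for atypical $m$. Note that $f(d_i)^2=1$.

Apply Lemma \ref{shiu} with $E(m)=\gamma^{\#\{p\in\cP_1:\,p\mid m\}}$. It shows that the atypical $m$ have density $O(L^{-\kappa+2\gamma})$. It also shows that, for $0<|h|\le2H$, the $m$ for which $m$ and $m+h$ are both atypical have density at most $L^{-2\kappa+4\gamma+o(1)}$. Since $H_0\le L^{2\kappa-5\gamma}$, restoring the atypical $m$ changes $\overline\cQ_0^{1/2}$ by $o(1)$. The same holds for $\overline\cN$ and, by the moment bounds for $\omega_i$, for each $\overline\cQ_i^{1/2}$.

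Hence $\overline\cN=1/\zeta(k)+o(1)$. The sum $\sum_{j\le H_0}(f(m+H+j)-f(m+j))$ is a difference of two sums of length $H$, so
\[
\overline\cQ_0\ll\Lambda_f(H;x)/H_0+o(1)=o(1).
\]
For $i\ge1$, $\overline\cQ_i$ is, up to $o(1)$, an average of $\|\omega_if\|^2_{i,I}$ over the intervals $I=\mathcal I/d_i$. The lemma follows from \eqref{final}.
\end{proof}

\end{document}
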